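\documentclass[twocolumn,amsmath,amssymb,prd]{revtex4}

\begin{document}

\title{Self-gravitating matter and explicit diffeomorphism breaking\\
in the Standard-Model Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nondynamical backgrounds in gravity impose consistency conditions through the Bianchi identities. A counting of modes has suggested that matter-gravity couplings allow these conditions to be met, so that the Standard-Model Extension (SME) applies to explicit breaking. Here the conditions are analyzed in the full nonlinear theory. For a fluid coupled to a background, an algebraic criterion is found that guarantees exact local solutions with no symmetry. A virial identity, however, obstructs their extension to isolated bodies. If a constant symmetric two-tensor is added to the metric or inverse metric of the fluid and appears nowhere else, stationary stars exist if and only if its rank is at most one, however small the coupling. A potential term can remove this obstruction only if its stress exceeds an explicit threshold. In massive gravity with an effective matter metric, the threshold tightens the SME bound on the background coupling from $10^{-9}$ to about $10^{-34}$, for a graviton mass below $10^{-29}$ eV and metrics that are comparable inside a neutron star. For static spherical stars, comparability can be replaced by mild conditions on the gravitational field. This gives $10^{-31}$ for generic potentials and $10^{-16}$ for all potentials with coefficients of order one.
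\end{abstract}

\maketitle

\section{Introduction}

At accessible energies, gravity is described by general relativity (GR) and the remaining interactions by the Standard Model. Both are expected to be limits of a more complete theory, and several candidates for that theory give up exact local Lorentz or diffeomorphism invariance.

Searches for such effects are organized using the Standard-Model Extension (SME), in which matter and gravity couple to background tensors \cite{sme,ak04}. A perturbative treatment of its matter-gravity couplings \cite{kt} underlies many experimental limits \cite{tables}. These analyses take the backgrounds to be constant in a Sun-centered frame where the metric is nearly Minkowskian.

If the backgrounds are nondynamical, the symmetry breaking is explicit, and the Bianchi identities impose four conditions that can conflict with the equations of motion \cite{ak04}. Explicit breaking also releases four gauge modes of the metric, which may be able to satisfy them \cite{rb}. Bluhm, Bossi, and Wen \cite{bbw} argued on this basis that the SME remains usable once matter-gravity couplings are present. As an application, they bounded the coupling of matter to the background of massive gravity at the level of $10^{-9}$. The argument is developed further in Ref.\ \cite{by}.

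Kosteleck\'y and Li later argued that the conditions generically fail in perturbation theory \cite{kl}. In the pure-gravity sector, special solutions have been obtained using symmetries \cite{sym}, and discontinuities have been found in the linearized theory \cite{bon}. As a recent review notes \cite{rb26}, mode counting allows consistency at nonlinear order, but it does not guarantee that solutions exist.

The present work addresses this existence problem for matter-gravity couplings. Locally, the counting argument is promoted to an existence theorem. Globally, a new obstruction is found, which is independent of the size of the coefficients and holds for any values of the extra modes. For constant symmetric two-tensors, the backgrounds that escape it are determined completely. When a potential term is present, the obstruction becomes an inequality, and this yields a much stronger bound in massive gravity.

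Section II writes the consistency conditions as a conservation law. Local solutions are constructed in Sec.\ III, and isolated bodies are treated in Sec.\ IV. Section V returns to the two examples of Ref.\ \cite{bbw}, and Sec.\ VI concludes. An Appendix treats spherical stars. The signature is $(-+++)$, and $M_P^2=1/8\pi G$.

\section{Gravity with explicit breaking}

Consider a theory in Riemann spacetime with action
\begin{equation}
S=\frac{M_P^2}{2}\int d^4x\sqrt{-g}\,R+S_m[g,\varphi,\bar k]+S_U[g,\bar k].
\label{S}
\end{equation}
Here, $\bar k$ denotes fixed backgrounds carrying spacetime indices. Every term in $S_m$ involves the matter fields $\varphi$, while $S_U$ is an optional potential term. Couplings of $\bar k$ to curvature alone are not included.

\subsection{Consistency conditions}

Let $T^{\mu\nu}$ be the energy-momentum tensor of $S_m+S_U$, and put the matter fields on shell. Observer independence then gives
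\begin{equation}
\int d^4x\left(\sqrt{-g}\,T^{\mu\nu}D_\mu\xi_\nu
+\frac{\delta S}{\delta\bar k}\cdot{\cal L}_\xi\bar k\right)=0
\label{noether}
\end{equation}
for each $\xi^\mu$ of compact support \cite{ak04,rb}. The Bianchi identities require $D_\mu T^{\mu\nu}=0$. This holds exactly when the second term integrates to zero for all $\xi^\mu$.

Suppose that $\bar k$ has constant components in some coordinates, which will be called preferred coordinates. Then ${\cal L}_\xi\bar k$ is linear in $\partial_\mu\xi^\nu$, and a density $\Theta^\mu{}_\nu$ is defined by
\begin{equation}
\frac{\delta S}{\delta\bar k}\cdot{\cal L}_\xi\bar k
=\Theta^\mu{}_\nu\,\partial_\mu\xi^\nu .
\end{equation}
The consistency conditions become
\begin{equation}
\partial_\mu\Theta^\mu{}_\nu=0 .
\label{cons}
\end{equation}
This equation is exact, yet it contains no Christoffel symbols. The stress $\Theta^i{}_j$ therefore cannot be balanced by a gravitational force.

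\subsection{St\"uckelberg fields}

For any background, constant or not, $\bar k$ can be replaced by its pullback $\Phi^*\bar k$ under a map defined by four scalars $\Phi^A$ \cite{ags}. The variation $\delta\Phi^A=\xi^\mu\partial_\mu\Phi^A$ changes $\Phi^*\bar k$ by its Lie derivative. By Eq.\ (\ref{noether}), the equations for $\Phi^A$ and $\varphi$ together imply $D_\mu T^{\mu\nu}=0$. Wherever $\partial_\mu\Phi^A$ is invertible, the scalars can be used as coordinates, and the original theory is recovered.

\section{Local solutions}

Consider a perfect fluid with an analytic equation of state $p(\rho)$, where $\rho>0$, $\rho+p>0$, and $0\le c_s^2=dp/d\rho\le1$. Set $S_U=0$, and couple the fluid minimally to
\begin{equation}
\tilde g_{\mu\nu}=g_{\mu\nu}+\epsilon\,h_{\mu\nu}(g,\bar k).
\end{equation}
The background $\bar k(x)$ is any analytic tensor field, and $h_{\mu\nu}$ is an analytic tensor function of its arguments without derivatives. The fluid tensor defined using $\tilde g_{\mu\nu}$ is $\tilde T^{\mu\nu}$, and the four fluid variables are $U=(\rho,u^j)$.

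Take an analytic solution of GR with this fluid near a point $P$, and define
\begin{align}
\ell&=\tfrac12\sqrt{-g}\,T^{\mu\nu}h_{\mu\nu}(g,\Phi^*\bar k),\nonumber\\
H_{AB}&=n_\mu n_\nu\,
\frac{\partial^2\ell}{\partial(\partial_\mu\Phi^A)\,\partial(\partial_\nu\Phi^B)},
\end{align}
with $H_{AB}$ evaluated at $P$ on the identity map. The following result holds.

{\it If $\det H_{AB}\neq0$ for some timelike $n_\mu$, then for all sufficiently small $\epsilon$ the explicit-breaking theory has an exact analytic solution near $P$. As $\epsilon\to0$, it converges to the given GR solution up to a diffeomorphism.}

To prove this, choose harmonic coordinates $y^\mu$ for the GR solution, with $y^0=0$ and $dy^0=n$ at $P$. Consider the system formed by the harmonically reduced Einstein equations, the fluid equations $\tilde D_\mu\tilde T^{\mu\nu}=0$, and the St\"uckelberg equations divided by $\epsilon$. It is analytic in $\epsilon$, including at $\epsilon=0$.

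The source in the first set depends only on $g$, $U$, $\Phi$, and $\partial\Phi$. The second set contains $\partial U$, $\partial g$, and $\epsilon\,\partial^2\Phi$, while the third contains $\partial U$, $\partial g$, and $\partial^2\Phi$. At $\epsilon=0$, the matrix multiplying $(\partial_0^2g,\partial_0U,\partial_0^2\Phi)$ is therefore block triangular. Its diagonal blocks are proportional to
\begin{equation}
g^{00}\,{\bf 1},\qquad \partial T^{0\nu}/\partial U,\qquad H_{AB}.
\end{equation}
The determinant of the middle block is a nonzero multiple of
\begin{equation}
(\rho+p)^3(u^0)^2\left[(1-c_s^2)(u^0)^2-c_s^2g^{00}\right]>0 .
\label{euler}
\end{equation}
Hence the system can be solved for its highest time derivatives when $\epsilon$ is small.

On $y^0=0$, take the data for $g$ from the GR solution and those for $\Phi$ from the identity map. By Eq.\ (\ref{euler}) and the implicit function theorem, $U$ can be chosen analytically so that $T^{0\nu}$ keeps its GR value. The Einstein constraints then hold. The Cauchy--Kovalevskaya theorem, with $\epsilon$ treated as an additional independent variable, gives a unique analytic solution near $(P,0)$. By uniqueness, $(g,U)$ is the GR solution at $\epsilon=0$.

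It remains to recover the full Einstein equations, which is done in the standard way \cite{cb}. The functions $g^{\alpha\beta}\Gamma^\mu_{\alpha\beta}$ vanish initially, and the constraints make their time derivatives vanish too. Since $D_\mu T^{\mu\nu}=0$ by Sec.\ II B, they obey a homogeneous linear wave equation and so remain zero. Finally, $\partial_\mu\Phi^A$ is invertible near $P$, which completes the proof.

For example, if $h_{\mu\nu}$ is a constant background $c_{\mu\nu}$, then
\begin{equation}
H_{AB}=\sqrt{-g}\,T^{\mu\nu}n_\mu n_\nu\,c_{AB},
\end{equation}
with $T^{\mu\nu}n_\mu n_\nu>0$. If $c_{AB}$ has rank $r$, only $r$ linear combinations of the scalars enter the action, and the proof applies to these. Local solutions thus exist for every rank.

There is no conflict with the perturbative argument of Ref.\ \cite{kl}, because $\Phi$ need not approach the identity as $\epsilon\to0$. In the example, its limit obeys
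\begin{equation}
c_{AB}\,D_\mu(T^{\mu\nu}\partial_\nu\Phi^B)=0 .
\end{equation}
For $p>0$, the quadratic form $T^{\mu\nu}$ is positive definite, so this equation is elliptic in spacetime. Local solvability then says little about long-time behavior, which is considered next.

\section{Isolated bodies}

In this section the backgrounds are constant and preferred coordinates $(t,x^j)$ are used. The metric is unrestricted, so all four extra modes are included. A body is isolated if its matter has compact spatial support, and a solution is stationary if its fields are independent of $t$.

Until Sec.\ IV D, let $S_U=0$. Then $\Theta^\mu{}_\nu$ vanishes outside the body. Multiplying Eq.\ (\ref{cons}) by $x^j$ and integrating gives
\begin{equation}
\frac{d}{dt}\int d^3x\,x^j\,\Theta^0{}_\nu=\int d^3x\,\Theta^j{}_\nu .
\label{virial}
\end{equation}
This is the virial argument of von Laue \cite{laue}, applied to $\Theta^\mu{}_\nu$ instead of the energy-momentum tensor. It is also related to Derrick's scaling argument \cite{derrick}.

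\subsection{Stationary bodies}

A stationary isolated body must obey the twelve sum rules
\begin{equation}
\int d^3x\,\Theta^j{}_\nu=0 .
\label{sum}
\end{equation}
These hold for backgrounds of any tensor type and operators of any mass dimension. They also hold as time averages whenever the moments on the left side of Eq.\ (\ref{virial}) remain bounded. For instance, if the only background is a nonzero axial coefficient $b_\mu$, then $\Theta^\mu{}_\nu\propto\sqrt{-g}\,J_5^\mu b_\nu$. The integrated spatial axial current, which measures the net fermion spin, must then vanish.

Now let the only background be a symmetric tensor $c_{\mu\nu}$ or $k^{\mu\nu}$. The two index positions define different theories, with
\begin{align}
\Theta^\mu{}_\nu&={\cal T}^{\mu\alpha}c_{\alpha\nu},
&{\cal T}^{\mu\nu}&=2\,\delta S_m/\delta c_{\mu\nu},\nonumber\\
\Theta^\mu{}_\nu&=k^{\mu\alpha}{\cal T}_{\alpha\nu},
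&{\cal T}_{\mu\nu}&=-2\,\delta S_m/\delta k^{\mu\nu}.
\end{align}
Suppose the matrix ${\cal M}=\int d^3x\,{\cal T}$ is definite. In the first case, Eq.\ (\ref{sum}) reads ${\cal M}^{j\alpha}c_{\alpha\nu}=0$, so $c_{\mu\nu}$ annihilates three independent vectors. In the second, it reads $k^{j\alpha}{\cal M}_{\alpha\nu}=0$, so only $k^{00}$ can be nonzero. This proves the following.

{\it A stationary isolated body with definite ${\cal M}$ can exist only if the background has rank at most one.}

The hypothesis holds exactly for a fluid with $\rho,p>0$ coupled to
\begin{equation}
\tilde g_{\mu\nu}=g_{\mu\nu}+c_{\mu\nu}
\quad\text{or}\quad
\tilde g^{\mu\nu}=g^{\mu\nu}+k^{\mu\nu}.
\label{two}
\end{equation}
In these cases ${\cal T}=\sqrt{-\tilde g}\,\tilde T$, and $\tilde T={\rm diag}(\rho,p,p,p)$ in the rest frame.

For the SME fermion coupling $c_{\mu\nu}$, the density ${\cal T}$ is proportional at leading order to the kinetic stress tensor of that species. For a gas with distribution function $f$, this is the positive-definite matrix $\int f\,p^\mu p^\nu d^3p/p^0$. Since definiteness survives small corrections, the conclusion extends to this coupling.

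\subsection{Time-dependent bodies}

Time dependence can postpone the obstruction only briefly. Assume that the rank is at least two and that ${\cal T}$ is positive semidefinite.

The range of $c_{\mu\nu}$ then contains a purely spatial covector, which can be taken to be $dz$ after a rotation. In this case set $v=dt$ and $w=dz$. For $k^{\mu\nu}$, choose the $z$ axis so that $w^\alpha=k^{z\alpha}\ne0$, and set $v^\alpha=k^{0\alpha}$. In both cases, Eq.\ (\ref{cons}) gives a conserved current with $J^0={\cal T}(v,w)$ and $J^z={\cal T}(w,w)$. Define
\begin{gather}
E=\int d^3x\,{\cal T}(v,v),\qquad \Pi=\int d^3x\,{\cal T}(w,w),\nonumber\\
I=\int d^3x\,z\,{\cal T}(v,w).
\end{gather}
Current conservation gives $\dot I=\Pi$. If the body lies in $|z|\le a$, the Cauchy--Schwarz inequality gives $I^2\le a^2E\,\Pi$.

Suppose that the body stays in this slab for a time $t_*$, with $E\le E_0$ and $\Pi\ge\Pi_0>0$. Then $\dot I\ge\max(\Pi_0,I^2/a^2E_0)$, and therefore
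\begin{equation}
t_*\le\int_{-\infty}^{\infty}\frac{dI}{\max(\Pi_0,I^2/a^2E_0)}
=4a\sqrt{\frac{E_0}{\Pi_0}} .
\label{life}
\end{equation}
The overall size of the background has dropped out.

For an estimate, recall that a GR star of mass $M$ and radius $r_s$ obeys $-p'\ge G\rho m/r^2$, where $m(r)$ is the enclosed mass. Integration by parts gives
\begin{equation}
\int_0^{r_s}4\pi r^2p\,dr\ge\frac{G}{3}\int\frac{m\,dm}{r}\ge\frac{GM^2}{6r_s}.
\label{pbar}
\end{equation}
If the solar fluid couples to $g_{\mu\nu}+c_{\mu\nu}$ and the metric is nearly Minkowskian, Eq.\ (\ref{life}) gives $t_*\lesssim4(6r_s^3/GM)^{1/2}$, or about four hours. On this time scale, either the structure of the Sun or the metric in the preferred coordinates must change substantially. Both outcomes invalidate the assumptions made in defining the Sun-centered frame.

\subsection{Backgrounds of rank one}

The rank condition is also sufficient. A linear change of coordinates puts any rank-one background in the form $c=\epsilon\,dt^2$ or $k=\epsilon\,\partial_t\otimes\partial_t$, with $|\epsilon|$ as small as desired. For a static metric
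\begin{equation}
ds^2=-N^2dt^2+A^2dr^2+r^2d\Omega^2,
\label{static}
\end{equation}
Eq.\ (\ref{two}) changes only the lapse. The result is $\tilde N^2=N^2-\epsilon$ or $\tilde N^{-2}=N^{-2}-\epsilon$, respectively.

Let $\rho$ and $p$ be locally Lipschitz functions of $\chi=\int_0^p dp/(\rho+p)$ that vanish for $\chi\le0$. Assume that this equation of state admits a GR star of finite radius, with central value $\chi_c$. The fluid equations are solved by $\chi=\chi_c-\ln[\tilde N/\tilde N(0)]$. Varying $g_{\mu\nu}$ shows that the gravitational source is a perfect fluid with
\begin{equation}
\rho_g=\rho\,\frac{d\tilde N}{dN},\qquad p_g=p\,\frac{\tilde N}{N}.
\end{equation}
Since $d(\tilde Np)/d\tilde N=-\rho$, these obey $d(Np_g)/dN=-\rho_g$. This is the statement $D_\mu T^{\mu\nu}=0$. With $A^{-2}=1-2Gm/r$, the Einstein equations therefore reduce to
\begin{equation}
m'=4\pi r^2\rho_g,\qquad
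\frac{N'}{N}=\frac{G(m+4\pi r^3p_g)}{r(r-2Gm)} .
\end{equation}

Take $m(0)=0$ and $N(0)=1$. Eliminating $m$ gives an integral equation for $N$ that is a contraction near $r=0$, uniformly for small $\epsilon$. Away from the center, the system is a Lipschitz ordinary differential equation. Its solution thus depends continuously on $\epsilon$ over bounded intervals.

At $\epsilon=0$, $\chi$ becomes negative at a finite radius, so the same is true for small $\epsilon$. It remains negative because $N$ increases, and the exterior is Schwarzschild. Combining this with Sec.\ IV A gives a classification.

{\it For such a fluid with either coupling in Eq.\ (\ref{two}), there is an isolated star that is stationary in some preferred coordinates if and only if the background has rank at most one.}

The allowed tensors form a four-dimensional subset of a ten-dimensional space. The traceless isotropic background, proportional to ${\rm diag}(3,1,1,1)$, is excluded.

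\subsection{Potential terms}

When $S_U\ne0$, write $\Theta=\Theta_m+\Theta_U$. Let the body lie inside a ball of radius $a$ and volume $V$ for $0\le t\le t_*$, with no matter on the boundary. Define $Q=\int d^3x\,x^j\Theta^0{}_j$, integrated over the ball. Equation (\ref{cons}) gives
\begin{equation}
\dot Q=\int d^3x\,(\Theta_m+\Theta_U)^j{}_j
-a\oint dS\,\hat x_i\hat x^j(\Theta_U)^i{}_j .
\end{equation}
Let $\sigma$ bound the operator norm of the spatial block $(\Theta_U)^i{}_j$ in this region. Each of the two potential contributions is at most $3\sigma V$ in magnitude. Denoting the average over the ball and over time by angle brackets, it follows that
\begin{equation}
\left|\left\langle(\Theta_m)^j{}_j\right\rangle\right|
\le6\sigma+\frac{|Q(t_*)-Q(0)|}{Vt_*}.
\label{threshold}
\end{equation}
This holds for any constant backgrounds, without assumptions about symmetry or asymptotic behavior. The last term vanishes for stationary bodies, and it tends to zero at large $t_*$ for bounded fields. The potential must therefore supply a stress at least comparable to the background coupling times the pressure.

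\section{Applications}

The two examples in Ref.\ \cite{bbw} behave differently. Massive gravity has a background of rank four and a very weak potential, while Ho\v rava gravity singles out just one covector.

\subsection{Massive gravity}

\subsubsection{Gravity sector}

The potential of de Rham, Gabadadze, and Tolley \cite{drgt} is
\begin{equation}
S_U=-\mu^2M_P^2\int d^4x\sqrt{-g}\sum_{n=0}^4b_ne_n(X).
\end{equation}
Here, $X=\sqrt{g^{-1}\bar f}$ is the root whose eigenvalues have positive real parts, and the $e_n$ are elementary symmetric polynomials. The background is flat, with $\bar f_{\mu\nu}=\eta_{\mu\nu}$ in preferred coordinates. The normalization $b_1+2b_2+b_3=1$ makes $\mu$ the graviton mass.

Varying $X^2=g^{-1}\bar f$ at fixed $g$ gives
\begin{equation}
X\,\delta X+\delta X\,X=g^{-1}\delta\bar f .
\label{dX}
\end{equation}
Set $\delta\bar f={\cal L}_\xi\bar f$, multiply by $X^{n-2}$, and take the trace. Since $X^{n-2}g^{-1}$ is symmetric, the result is $\delta\,{\rm tr}X^n=n(X^n)^\mu{}_\nu\partial_\mu\xi^\nu$. Dropping a constant from the $b_4$ term gives $\Theta_U=-\mu^2M_P^2W$, where
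\begin{align}
W=\sqrt{-g}\,\big[&b_1X+b_2(e_1X-X^2)\nonumber\\
&+b_3(e_2X-e_1X^2+X^3)\big].
\end{align}
Thus $\sigma={\cal W}\mu^2M_P^2$, where ${\cal W}$ is the largest norm of $W^i{}_j$ in the region.

\subsubsection{Matter sector}

Matter couples to the effective metric \cite{comp}
\begin{equation}
\tilde g=g+2\beta\,gX+\beta^2\bar f .
\end{equation}
The matrix $Z=g\,\delta X$ is symmetric, and Eq.\ (\ref{dX}) becomes $X^TZ+ZX=\delta\bar f$. Define
\begin{equation}
Y=\int_0^\infty ds\,e^{-sX}\,\tilde T\,e^{-sX^T},
\end{equation}
where $\tilde T$ has upper indices. It obeys $XY+YX^T=\tilde T$, so that ${\rm tr}(\tilde TZ)={\rm tr}(Y\delta\bar f)$. Using $\delta S_m=\frac12\int\sqrt{-\tilde g}\,{\rm tr}(\tilde T\delta\tilde g)$ then gives
\begin{equation}
(\Theta_m)^\mu{}_\nu=\beta\sqrt{-\tilde g}\,(2Y+\beta\tilde T)^{\mu\alpha}\eta_{\alpha\nu}.
\end{equation}

If $\tilde T$ is positive definite, so is $Y$. The eigenvalues of $Y^{-1}\tilde T$ are then positive, and their sum is
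\begin{equation}
{\rm tr}\left[Y^{-1}(XY+YX^T)\right]=2\,{\rm tr}X .
\end{equation}
Each is therefore at most $2\,{\rm tr}X$, which means $2Y\ge\tilde T/{\rm tr}X$ as quadratic forms. This extends to semidefinite $\tilde T$ by continuity. Provided $1+\beta\,{\rm tr}X>0$, Eq.\ (\ref{threshold}) yields the exact inequality
\begin{align}
|\beta|&\left\langle\left(\beta+\frac1{{\rm tr}X}\right)\sqrt{-\tilde g}\,\tilde T^{jj}\right\rangle\nonumber\\
&\qquad\le6{\cal W}\mu^2M_P^2+\frac{|Q(t_*)-Q(0)|}{Vt_*},
\label{exact}
\end{align}
for either sign of $\beta$.

\subsubsection{Phenomenology}

In Ref.\ \cite{bbw}, the bound $\beta\lesssim10^{-9}$ follows from atom interferometry, with $X$ taken to be of order one and $\mu\lesssim10^{-29}$ eV \cite{gn}. Suppose similarly that $g$ and $\bar f$ agree up to factors of order one inside a star. Then ${\rm tr}X\sim4$, $\tilde T^{jj}\sim3p$, and ${\cal W}$ is of order one.

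The last term in Eq.\ (\ref{exact}) is negligible once $t_*\gg r_s\rho/p$, which is about a millisecond for a neutron star. Estimating the pressure from Eq.\ (\ref{pbar}) gives $\langle p\rangle\gtrsim GM^2/8\pi r_s^4$, and hence
\begin{equation}
|\beta|\lesssim\frac{8{\cal W}\mu^2M_P^2}{\langle p\rangle}
\lesssim8{\cal W}\left(\frac{\mu r_s^2}{GM}\right)^2 .
\end{equation}
For $\mu=10^{-29}$ eV, the stress $\mu^2M_P^2$ is only $1.2\times10^{-2}$ Pa. The Sun, with $\langle p\rangle\gtrsim4\times10^{13}$ Pa, already gives $|\beta|\lesssim2\times10^{-15}$. A neutron star with $M=1.4M_\odot$ and $r_s=12$ km has $\langle p\rangle\gtrsim10^{33}$ Pa, so that
\begin{equation}
|\beta|\lesssim10^{-34}\left(\frac{\mu}{10^{-29}\,{\rm eV}}\right)^2 .
\label{bound}
\end{equation}
The more conservative gravitational-wave limit $\mu\le1.92\times10^{-23}$ eV \cite{lvk} gives $|\beta|\lesssim4\times10^{-22}$.

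Nonlinear screening can make $X$ large near a star, so it is useful to have a bound that allows for this. The Appendix derives one for static spherical stars. With $\mu\le10^{-29}$ eV, a pressure of $10^{33}$ Pa at half the stellar radius, and $\max(|b_1|,|b_2|,|b_3|)\simeq1$, it gives
\begin{equation}
|\beta|\lesssim
\begin{cases}
10^{-31}, & |b_3|\simeq1,\\
10^{-16}, & \text{any } b_3 .
\end{cases}
\label{bound2}
\end{equation}

The closest earlier constraints concern the bimetric version of this theory. There, pressure can produce a gradient instability in cosmological vector modes \cite{comelli}. Also, the $10^{-15}$ limit on the speed of gravitational waves forces the coupling to be small unless the two metrics are proportional \cite{akrami}. Equation (\ref{exact}) is instead a condition for solutions to exist, and it involves no stability requirement or cosmological history. It also remains effective when $X$ is proportional to the identity, where the traceless SME coefficients probed by interferometry vanish.

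\subsection{Ho\v rava gravity}

In the covariant infrared form of Ho\v rava gravity \cite{horava} used in Ref.\ \cite{bbw}, the background is $\bar k_\mu=\delta^0_\mu$. It enters only through terms even in the unit normal $n_\mu\propto\bar k_\mu$. The derivation of Eq.\ (\ref{cons}) still applies, with $\Theta^\mu{}_\nu=J^\mu\delta^0_\nu$ and $J^\mu=\delta S/\delta\bar k_\mu$.

Invariance under local rescalings of $\bar k_\mu$ gives $J^0=0$. A static configuration aligned with the foliation is unchanged by $t\to-t$ combined with $\bar k_\mu\to-\bar k_\mu$. This transformation reverses $J^j$, so $J^j=0$ as well.

The consistency condition therefore holds identically for such bodies, as is familiar for a static aether \cite{ej}. This parallels the rank-one case in Sec.\ IV C. These bodies give no new limit on the photon coupling considered in Ref.\ \cite{bbw}.

\section{Summary and Conclusions}

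The consistency of matter-gravity couplings with explicit breaking has a local and a global aspect. Locally, the extra modes do what the counting argument suggests. For a fluid, an invertible matrix $H_{AB}$ ensures that any analytic GR solution can be deformed into an exact solution with explicit breaking.

Globally, constant backgrounds impose a conservation law with no gravitational force term. For a symmetric two-tensor added to the metric or inverse metric of a fluid, it permits stationary stars exactly when the rank is at most one. At higher rank, the usual SME setting can last only for the time in Eq.\ (\ref{life}). A potential term can change this only if it satisfies Eq.\ (\ref{threshold}), and in massive gravity that requirement leads to the bounds (\ref{bound}) and (\ref{bound2}). The underlying inequalities are exact in the classical theory, while the numerical values rest on order-of-magnitude stellar pressures.

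The global results assume constant backgrounds, and the rank classification concerns a single tensor with two upper or two lower indices. They do not cover couplings to curvature alone or kinetic terms for the background, which can carry stress outside a body. In particular, SME bounds based on spontaneous breaking are unaffected.

\appendix*
\section{Spherical Stars in Massive Gravity}

Consider a static fluid star of radius $r_s$ with a regular center and $\rho\ge p\ge0$. The metric is given by Eq.\ (\ref{static}), and the flat background with the same symmetries is
\begin{equation}
\bar f=-(dt+\zeta'dr)^2+\bar r'^2dr^2+\bar r^2d\Omega^2,
\end{equation}
where $\zeta$ and $\bar r$ depend on $r$. Nondegeneracy and $\bar r(0)=0$ imply $\bar r'>0$. Define
\begin{equation}
x=\frac1N,\quad w=\frac{\bar r'}{A},\quad y=\frac{\bar r}{r},\quad
\gamma=\frac{N(A-1)}{rN'} .
\end{equation}

For $r_s/2\le r\le2r_s$, assume that $N'>0$, $N\ge\frac12$, and $0\le\gamma\le2$. These are loose requirements on the gravitational field, since GR has $0\le\gamma\le1$. Assume also that the eigenvalues of $\beta X$ have modulus at most $\frac12$ there. This keeps the matter metric comparable to $g$, while allowing $X$ to be as large as $1/2|\beta|$.

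The matrix $X$ has the eigenvalue $y$ twice. Its $(t,r)$ block $X_2$ has determinant $xw$ and trace
\begin{equation}
\tau=\sqrt{(x+w)^2-\zeta'^2/A^2}.
\end{equation}
The Cayley--Hamilton theorem gives $X_2=(g^{-1}\bar f+xw)/\tau$ on this block. Introduce
\begin{gather}
P_n=b_n+2b_{n+1}y+b_{n+2}y^2,\quad q_n=b_n+b_{n+1}y,\nonumber\\
\Delta=\det(1+\beta X_2)=1+\beta\tau+\beta^2xw .
\end{gather}
Per unit solid angle,
\begin{align}
\sqrt{-g}\sum b_ne_n&=NAr^2(P_0+\tau P_1+xwP_2),\nonumber\\
\sqrt{-\tilde g}&=NAr^2(1+\beta y)^2\Delta,\nonumber\\
\tilde N^2\equiv-\tilde g_{tt}&=N^2\left[1+\beta^2x^2+2\beta x(x+w)/\tau\right].
\end{align}
The consistency conditions require $S_m+S_U$ to be stationary under changes of $\zeta$ and $\bar r$. For a fluid at rest,
\begin{equation}
\delta S_m=\int\left[p\,\delta\sqrt{-\tilde g}-(\rho+p)\sqrt{-\tilde g}\,\frac{\delta\tilde N}{\tilde N}\right].
\end{equation}
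As in the case $\beta=0$ \cite{branches}, there are two branches.

The function $\zeta$ enters only through $\zeta'$ in $\tau$. The momentum conjugate to $\zeta$ is thus independent of $r$, and it vanishes by regularity at the center. Wherever $\zeta'\ne0$, the derivative of the Lagrangian with respect to $\tau$ must vanish, giving
\begin{align}
\mu^2M_P^2P_1={}&\beta(1+\beta y)^2\nonumber\\
&\times\left[p+(\rho+p)\frac{\Delta\,N^2x(x+w)}{\tau^2\tilde N^2}\right].
\label{br1}
\end{align}

On an interval where $\zeta'=0$, the metric functions are $\tilde N=N+\beta$ and $\sqrt{-\tilde g}=\tilde N(A+\beta\bar r')(r+\beta\bar r)^2$. Hydrostatic equilibrium gives $(p\tilde N)'=-\rho N'$. Using this and $(r^2P_n)'=2r(q_n+q_{n+1}\bar r')$, the variations are
\begin{align}
\frac{\delta S_U}{\delta\bar r}&=\mu^2M_P^2\left[r^2N'P_1-2r(A-1)(Nq_1+q_2)\right],\nonumber\\
\frac{\delta S_m}{\delta\bar r}&=\beta(r+\beta\bar r)\left[\rho N'(r+\beta\bar r)+2p\tilde N(A-1)\right].
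\end{align}
Their sum vanishes, so
\begin{align}
&\mu^2M_P^2\left[P_1-2\gamma(q_1+xq_2)\right]\nonumber\\
&\quad=-\beta(1+\beta y)\left[\rho(1+\beta y)+2\gamma p(1+\beta x)\right].
\label{br2}
\end{align}

The right sides of Eqs.\ (\ref{br1}) and (\ref{br2}) are both at least $|\beta|p/4$ in magnitude. With $B=\max(|b_1|,|b_2|,|b_3|)$, both left sides differ from $\mu^2M_P^2b_3y^2$ by at most $\mu^2M_P^2B(13+14y)$. One of the two equations holds at each point of a dense set of radii. By continuity,
\begin{equation}
|\beta|\,p\le4\mu^2M_P^2\left[|b_3|y^2+B(13+14y)\right]
\label{point}
\end{equation}
throughout the shell, even if the solution changes branch.

Outside the star the right sides vanish, so the surface value $y_s$ obeys
\begin{equation}
|b_3|y_s^2\le B(13+14y_s).
\label{surf}
\end{equation}
This implies $y_s\le15B/|b_3|$, while $y_s\le1/2|\beta|$ by assumption. Because $\bar r$ increases, $y(r_s/2)\le2y_s$. Together with Eq.\ (\ref{surf}), this bounds the bracket in Eq.\ (\ref{point}) at $r_s/2$ by $B(65+84y_s)$. The result is
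\begin{equation}
|\beta|\,p(r_s/2)\le336\,B\mu^2M_P^2
\left[1+\min\left(\frac{15B}{|b_3|},\frac1{2|\beta|}\right)\right],
\end{equation}
from which Eq.\ (\ref{bound2}) follows.

\end{document}
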